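\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{thmtools, thm-restate}

\newcommand{\sSet}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Nec}{Nec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Left fibrations as zeroth rows of simplicial presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stevenson's theorem that, for every simplicial set $B$, the
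covariant model structure on $\mathbf{S}/B$ is Quillen equivalent to the projective model
structure on simplicial presheaves on $\Delta/B$, localized at the initial vertex maps.
The proof consists of one induction on horns and one bisimplicial set which is
homotopically constant in both directions.  We then deduce Stevenson's second Quillen
equivalence between these model categories, and use a similar bisimplicial argument to
prove Lurie's straightening theorem for left fibrations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A simplicial set over $B$ is the same thing as a presheaf of sets on the category
$\Delta/B$ of simplices of $B$.  It also determines a presheaf of spaces, by the formula
$(\Sing X)(\sigma)=\map_B(\sigma,X)$, and this construction is the right adjoint in a
Quillen adjunction
\[
\Re\colon [(\Delta/B)^{\op},\sSet]\rightleftarrows \sSet/B\colon \Sing
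\]
between the projective and the covariant model structures.  When $X\to B$ is a left
fibration, a lift of $\sigma$ to $X$ is determined by its initial vertex up to a
contractible space of choices.  Thus $\Sing X$ inverts the set $W$ of maps in $\Delta/B$
whose underlying map $u\colon [m]\to[n]$ satisfies $u(0)=0$.  The main theorem of
\cite{Stevenson} says that this condition captures left fibrations exactly.

\begin{restatable}[Stevenson]{theorem}{mainthm}
\label{thm:main}
For every simplicial set $B$, the pair $(\Re,\Sing)$ is a Quillen equivalence
\[
L_W[(\Delta/B)^{\op},\sSet]\rightleftarrows \sSet/B
\]
between the left Bousfield localization at $W$ of the projective model structure and the
covariant model structure.
\end{restatable}

Our purpose is to give a short proof of this theorem, in which $\Re$ is never evaluated.
The functor $\Sing$ has a strict left inverse, which takes a simplicial presheaf $F$ to its
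presheaf of vertices, or \emph{zeroth row}, $F_{*0}\in\sSet/B$.  Suppose that $F$ is
$W$-local and Reedy fibrant, and extend it to $\sSet/B$ by taking limits.  An induction on
horns shows that $F$ inverts left anodyne maps, so that $F_{*0}$ is a left fibration.  The
bisimplicial set
\[
(p,q)\longmapsto F(\sigma\times\Delta[p])_q
\]
is then homotopically constant in each variable.  At $p=0$ it is $F(\sigma)$, and at $q=0$
it is $\Sing(F_{*0})(\sigma)$.  Hence $F\simeq\Sing(F_{*0})$, and the theorem follows.

We add two supplements, neither of which is needed for Theorem~\ref{thm:main}.  The first
is a quick deduction of the second theorem of \cite{Stevenson}.  It concerns the simplicial
replacement functor $s_!$, whose definition is recalled in Section~\ref{subsec:second}.

\begin{restatable}[Stevenson]{theorem}{secondthm}
\label{thm:second}
For every simplicial set $B$, the functor
$s_!\colon \sSet/B\to L_W[(\Delta/B)^{\op},\sSet]$ is the left adjoint in a Quillen
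equivalence.
\end{restatable}

The principal application of Theorem~\ref{thm:main} in \cite{Stevenson} is to the
straightening theorem, which is reached there through a delocalization theorem, a reversed
straightening theorem and Dwyer--Kan localization.  We do not reprove those intermediate
results.  Our second supplement bypasses them, using the necklaces of Dugger and Spivak.

\begin{restatable}[Lurie]{theorem}{straightthm}
\label{thm:straightening}
For every simplicial set $B$, the Quillen adjunction
\[
\St_B\colon \sSet/B\rightleftarrows[\fC[B],\sSet]\colon \Un_B
\]
between the covariant and the projective model structures is a Quillen equivalence.
\end{restatable}

Let us compare our proof of Theorem~\ref{thm:main} with the other routes known to us.
Stevenson works with $\Re F$, which is the diagonal of the bisimplicial set corresponding
to $F$.  To control its fibrant replacement he develops left anodyne maps and strong left
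fibrations of bisimplicial sets, and proves that the diagonal of a strong left fibration is
a left fibration \cite[\S3.4]{Stevenson}.  The counit needs a separate argument, using a
realization lemma for covariant equivalences.  Boavida de Brito \cite{Boavida}, over
complete Segal spaces, and Rasekh \cite[Appendix B]{Rasekh}, over arbitrary simplicial
sets, compare left fibrations of simplicial sets with those of simplicial spaces.  Both use
the Joyal--Tierney equivalence between quasi-categories and complete Segal spaces
\cite{JT}.  One could also start from Cisinski's theories of simplicial completion and of
regular localizers \cite[2.3.27, 3.4.37, 8.2.9]{Cisinski06} (see \cite[\S2]{Ara} for a
summary), and then identify the resulting localizer with the one defined by $W$.  We use
none of this.  We also need no criterion for recognizing covariant equivalences: the
fiberwise criterion comes out as Corollary~\ref{cor:fiberwise}.  Beyond the model
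structures in the statement and basic facts on left anodyne maps, our inputs are the Reedy
model structure, Ken Brown's lemma and the classical diagonal lemma.

The individual ideas have clear precedents.  Passing to the zeroth row is due to Joyal and
Tierney \cite{JT}, and is also central in \cite{Boavida,Rasekh}.  Lemma~\ref{lem:horns} is
a relative form of a criterion in \cite[\S2.3]{Stevenson}, modelled on
\cite[Lemma 3.7]{JT}; we give a direct proof, and a similar induction occurs in
\cite{Boavida}.  Comparing the two edges of a bisimplicial set through its diagonal is the
device by which Dwyer and Kan compare function complexes \cite{DK}.  Our contribution is
the observation that these suffice, over any base.

Theorem~\ref{thm:straightening} is \cite[Theorem 2.2.1.2]{HTT}.  Shorter proofs were given
by Heuts and Moerdijk \cite{HM} and, for cartesian fibrations, by Hebestreit, Heuts and
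Ruit \cite{HHR}.  These use the comparison between the mapping spaces of a quasi-category
and those of its rigidification, together with base change theorems; ours uses neither.
The idea of combining necklaces with a resolution comes from \cite{DS2}, and necklaces in
cones are used to study straightening in \cite{MRR}.

Sections~\ref{sec:covariant} and~\ref{sec:presheaves} state the standard facts that we use
and prove one lemma each.  The proof of Theorem~\ref{thm:main} is completed in
Section~\ref{subsec:proof}.  The two supplements occupy Sections~\ref{subsec:second}
and~\ref{sec:straightening}.

\medskip

\noindent
{\bf Notation}: We write $\sSet$ for the category of simplicial sets and $1$ for its
terminal object.  An object $\sigma\colon\Delta[n]\to B$ of $\Delta/B$ is also regarded as
an object of $\sSet/B$, with boundary $\partial\sigma$ and initial vertex $\sigma(0)$.  The
set of maps $K\to X$ over $B$ is $\Hom_B(K,X)$, and the fiber of $X$ over a vertex $b$ is
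$X_b$.  The diagonal of a bisimplicial set $A$ is $dA$.  The \emph{diagonal lemma} states
that $d$ takes a map which is a weak homotopy equivalence on every row, or on every column,
to a weak homotopy equivalence \cite[\S IV.1]{GJ}.

\section{The covariant model structure}
\label{sec:covariant}

\subsection{Recollections}
For $K\in\sSet/B$ we regard $K\times\Delta[p]$ as an object over $B$ through the first
projection.  The mapping spaces and cotensors of $\sSet/B$ are defined by
\[
\map_B(K,X)_p=\Hom_B(K\times\Delta[p],X)=\Hom_B(K,X^{\Delta[p]}).
\]
The \emph{left anodyne} maps form the saturated class generated by the \emph{left horn}
inclusions $\Lambda^k[n]\to\Delta[n]$, $0\leq k<n$.  The \emph{left fibrations} are the
maps with the right lifting property against these.  The inclusion $\{0\}\to\Delta[n]$ is
left anodyne, and so is its product with any simplicial set \cite[\S2.1.2]{HTT}.

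The \emph{covariant model structure} of Joyal and Lurie \cite{Joyal,HTT} is a simplicial
model structure on $\sSet/B$.  Its cofibrations are the monomorphisms, its fibrant objects
are the left fibrations over $B$, and every left anodyne map over $B$ is a trivial
cofibration.  Its weak equivalences are called \emph{covariant equivalences}.  We write
$\bL(B)$ for the full subcategory of left fibrations.

\subsection{Left horns and initial vertices}

\begin{lemma}
\label{lem:horns}
Let $\cA$ be a saturated class of monomorphisms in $\sSet/B$ which contains
$\sigma(0)\to\sigma$ for every simplex $\sigma$ of $B$.  Suppose that a monomorphism $v$
lies in $\cA$ whenever $u$ and $vu$ do.  Then $\cA$ contains all left anodyne maps over
$B$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\cA$ contains each left horn inclusion
$\Lambda^k[n]\to\Delta[n]$ over $B$.  By the two hypotheses, it is enough to build
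$\Lambda^k[n]$ from $\{0\}$ by filling left horns of dimension less than $n$.

Adjoin, in order of increasing dimension, the non-degenerate simplices $\tau\neq\{0\}$ of
$\Lambda^k[n]$ which contain the vertex $0$.  When $\tau$ is reached, $d_0\tau$ is its only
missing proper face, so this step fills a zeroth horn.  If $k=0$ we obtain all of
$\Lambda^k[n]$ in this way.  If $k>0$, exactly two non-degenerate simplices remain, namely
$\{1,\dots,n\}$ and its face opposite $k$.  Adjoining them fills a horn
$\Lambda^{k-1}[n-1]$, and this is a left horn because $k<n$.
\end{proof}

\section{Simplicial presheaves}
\label{sec:presheaves}

\subsection{The localized projective model structure}
A simplicial presheaf $F$ on $\Delta/B$ is \emph{$W$-local} if its values are Kan complexes
and it takes the maps in $W$ to weak homotopy equivalences.  By two-out-of-three, it is
enough to check the second condition on the maps $\sigma(0)\to\sigma$.

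We recall the formal properties of left Bousfield localization
\cite[Chapter 3]{Hirschhorn}.  The fibrant objects of $L_W[(\Delta/B)^{\op},\sSet]$ are the
$W$-local presheaves.  Its weak equivalences, the \emph{$W$-equivalences}, include the
objectwise weak equivalences, and the two classes agree on maps between $W$-local
presheaves.  A Quillen adjunction out of the projective model structure descends to the
localization if its right adjoint takes fibrant objects to $W$-local ones.

\subsection{Rows and Reedy fibrancy}
The $q$-th \emph{row} of a simplicial presheaf $F$ is the presheaf of sets
$\sigma\mapsto F(\sigma)_q$, regarded as an object $F_{*q}$ of $\sSet/B$.  We extend $F$ to
all objects $K$ of $\sSet/B$ by setting
\[
F(K)_q=\Hom_B(K,F_{*q}).
\]
The extended functor takes colimits to limits.  For example,
\begin{equation}
\label{eq:sing}
(\Sing X)(K)=\map_B(K,X)\qquad\text{and}\qquad(\Sing X)_{*0}=X.
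\end{equation}

The category $\Delta/B$ is a Reedy category, and the matching object of $F$ at $\sigma$ is
$F(\partial\sigma)$.  In the Reedy model structure \cite[\S15.3]{Hirschhorn} the weak
equivalences are objectwise, and $F\to G$ is a (trivial) fibration if and only if every map
\begin{equation}
\label{eq:matching}
F(\sigma)\to F(\partial\sigma)\times_{G(\partial\sigma)}G(\sigma)
\end{equation}
is a (trivial) Kan fibration.  Monomorphisms in $\sSet/B$ are built by attaching simplices
along their boundaries.  Hence a Reedy fibrant $F$ takes every monomorphism $K\to L$ to a
Kan fibration $F(L)\to F(K)$.

\begin{lemma}
\label{lem:rows}
Let $F$ and $G$ be Reedy fibrant.
\begin{enumerate}
\item The map $F_{*q}\to F_{*0}$ induced by the vertex $0$ of $\Delta[q]$ is a trivial Kan
fibration.
\item An objectwise weak equivalence $F\to G$ induces a covariant equivalence
$F_{*0}\to G_{*0}$.
\end{enumerate}
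\end{lemma}

\begin{proof}
(1) A lifting problem for a monomorphism $K\to L$ against $F_{*q}\to F_{*0}$ is the same as
a lifting problem for $\{0\}\to\Delta[q]$ against the Kan fibration $F(L)\to F(K)$.

(2) By Ken Brown's lemma \cite[Lemma 1.1.12]{Hovey} we may assume that $F\to G$ is a
trivial Reedy fibration.  The maps \eqref{eq:matching} are then surjective on vertices,
which says that $F_{*0}\to G_{*0}$ is a trivial Kan fibration.
\end{proof}

\section{Left fibrations and local presheaves}

\subsection{Proof of the main theorem}
\label{subsec:proof}

\begin{proposition}
\label{prop:key}
Let $F$ be $W$-local and Reedy fibrant.  Then $F_{*0}\in\bL(B)$, and there are objectwise
weak equivalences
\[
F\longrightarrow DF\longleftarrow\Sing(F_{*0}),
\]
natural in $F$.
\end{proposition}

\begin{proof}
Let $\cA$ be the class of monomorphisms $K\to L$ over $B$ for which the Kan fibration
$F(L)\to F(K)$ is trivial.  It is saturated because $F$ takes colimits to limits, it
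contains the maps $\sigma(0)\to\sigma$ because $F$ is $W$-local, and it has the
cancellation property of Lemma~\ref{lem:horns} by two-out-of-three.  So it contains every
left anodyne map $K\to L$ over $B$.  In particular
$\Hom_B(L,F_{*0})\to\Hom_B(K,F_{*0})$ is surjective for such a map, and
$F_{*0}\in\bL(B)$.

For $\sigma\in\Delta/B$ consider the bisimplicial set
\[
A_{p,q}=F(\sigma\times\Delta[p])_q=\map_B(\sigma,F_{*q})_p,
\]
and put $(DF)(\sigma)=dA$.  The degeneracies $A_{0,n}\to A_{n,n}\leftarrow A_{n,0}$ give
maps
\[
F(\sigma)=A_{0*}\longrightarrow dA\longleftarrow A_{*0}=\Sing(F_{*0})(\sigma),
\]
natural in $\sigma$ and $F$.  For each $p$, the degeneracy $A_{0*}\to A_{p*}$ is a section
of $F(\sigma\times\Delta[p])\to F(\sigma\times\{0\})$, which is a trivial fibration by the
first paragraph.  For each $q$, the degeneracy $A_{*0}\to A_{*q}$ is a section of
$\map_B(\sigma,F_{*q})\to\map_B(\sigma,F_{*0})$, which is a trivial fibration by
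Lemma~\ref{lem:rows}(1).  By the diagonal lemma, both maps into $dA$ are weak homotopy
equivalences.
\end{proof}

We can now prove the theorem stated in the introduction.

\mainthm*

\begin{proof}
The covariant model structure is simplicial, so \eqref{eq:sing} shows that $\Sing$ is right
Quillen for both the projective and the Reedy model structures.  If $X\in\bL(B)$, then
$\Sing X$ is Reedy fibrant, and it is $W$-local because each $\sigma(0)\to\sigma$ is a
trivial cofibration.  Hence the Quillen adjunction descends to the localization.  We
construct an inverse to the right derived functor of $\Sing$.

Let $F\to RF$ be a functorial $W$-local replacement followed by a functorial Reedy fibrant
replacement.  This map is a $W$-equivalence, and $RF$ is $W$-local and Reedy fibrant.  Put
$EF=(RF)_{*0}$.  The functor $R$ takes $W$-equivalences to objectwise weak equivalences, so
$E$ induces a functor between the homotopy categories by Lemma~\ref{lem:rows}(2).

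By Proposition~\ref{prop:key}, $EF$ is a left fibration and there is a natural chain of
$W$-equivalences
\[
F\longrightarrow RF\longrightarrow DRF\longleftarrow\Sing(EF).
\]
In the other direction, let $X\in\bL(B)$.  Then $\Sing X\to R\Sing X$ is an objectwise weak
equivalence between Reedy fibrant presheaves.  By \eqref{eq:sing} and
Lemma~\ref{lem:rows}(2), its zeroth row is a natural covariant equivalence
$X\to E\Sing X$.
\end{proof}

\begin{corollary}[Joyal, Lurie]
\label{cor:fiberwise}
A map $X\to Y$ in $\bL(B)$ is a covariant equivalence if and only if $X_b\to Y_b$ is a weak
homotopy equivalence for every vertex $b$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the map is a covariant equivalence if and only if
$\Sing X\to\Sing Y$ is an objectwise weak equivalence.  These presheaves are $W$-local, so
this can be tested at vertices, where $(\Sing X)(b)=X_b$.
\end{proof}

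\subsection{The equivalence in the other direction}
\label{subsec:second}
For $X\in\sSet/B$ and $\tau\in\Delta/B$, let $(s_!X)(\tau)$ be the nerve of the category of
diagrams $\tau\to\sigma\to X$ over $B$ with $\sigma\in\Delta/B$.  Explicitly,
\[
(s_!X)(\tau)_n=\bigsqcup_{\tau\to\sigma_0\to\cdots\to\sigma_n}\Hom_B(\sigma_n,X).
\]
This is the functor $s_!$ of \cite[\S4.3]{Stevenson}.  The formula shows that it preserves
colimits, so it has a right adjoint.

\secondthm*

\begin{proof}
Let $X\to Y$ be a monomorphism.  Then $s_!Y$ is obtained from $s_!X$ by attaching one cell
$y(\sigma_0)\times\partial\Delta[n]\to y(\sigma_0)\times\Delta[n]$ for each non-degenerate
simplex $\sigma_0\to\cdots\to\sigma_n$ of $N(\Delta/Y)$ outside $N(\Delta/X)$.  Here
$y(\sigma_0)$ is the presheaf represented by the image of $\sigma_0$ in $\Delta/B$.  Thus
$s_!$ preserves cofibrations.

Let $cX$ be the discrete simplicial presheaf $\tau\mapsto\Hom_B(\tau,X)$.  The functor $c$
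is left adjoint to $F\mapsto F_{*0}$, so $\Re cX\cong X$ by \eqref{eq:sing}.  Composition
gives a map $s_!X\to cX$.  It is an objectwise weak equivalence, since its fiber over
$\tau\to X$ is the nerve of a category with the initial object $\tau=\tau\to X$.  Now $\Re$
is left Quillen for the Reedy model structure, and every presheaf is Reedy cofibrant: its
latching maps are summands of those of the corresponding bisimplicial set, which are
injective \cite[\S15.8]{Hirschhorn}.  We obtain a natural covariant equivalence
$\Re s_!X\to X$.

By Theorem~\ref{thm:main}, $\Re$ reflects weak equivalences between cofibrant objects.
Therefore $s_!$ preserves weak equivalences and is left Quillen.  Its derived functor is a
right inverse to that of $\Re$, and so is an equivalence.
\end{proof}

\section{The straightening theorem}
\label{sec:straightening}

\subsection{Straightening and necklaces}
For $Y\in\sSet/B$ let $M(Y)=B\cup_Y(1\star Y)$, with cone point $v$.  The straightening of
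$Y$ is the simplicial functor $\St_BY=\fC[M(Y)](v,-)$ on $\fC[B]$.  As in \cite{Stevenson},
we take as known that $\St_B$ is left Quillen, and that
$\St_Bf_!\cong\fC[f]_!\St_A$ for every map $f\colon A\to B$; see \cite[\S2.2.1]{HTT}, or
\cite[\S4]{HM} for a direct verification.  Since all objects of $\sSet/B$ are cofibrant,
$\St_B$ preserves weak equivalences.

A \emph{necklace} is a string of simplices $\Delta[n_0]\vee\cdots\vee\Delta[n_k]$, its
\emph{beads}, in which the last vertex of each bead is glued to the first vertex of the
next.  We omit beads of dimension zero, except in the necklace $\Delta[0]$.  The first and
last vertices of a necklace are denoted $\alpha$ and $\omega$.  Given vertices $a,z$ of a
simplicial set $Z$, let $\Nec(Z;a,z)$ be the category of necklaces $U\to Z$ with
$\alpha\mapsto a$ and $\omega\mapsto z$.  Its morphisms are the maps over $Z$ which
preserve $\alpha$ and $\omega$.  We use the following result.

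\begin{theorem}[Dugger--Spivak {\cite[Theorem 1.2]{DS1}}]
\label{thm:DS}
There is a chain of weak homotopy equivalences between $\fC[Z](a,z)$ and $N\Nec(Z;a,z)$,
natural in $(Z,a,z)$.
\end{theorem}

Let $b$ be a vertex of $B$ and let $U\in\Nec(1\star B;v,b)$.  The preimage of $B$ in $U$ is
a necklace $U^+$, spanned by a final segment of the vertices.  Exactly one bead of $U$ has
vertices both inside and outside $U^+$; let $U^\circ$ be its intersection with $U^+$.  Both
constructions are functorial in $U$, because a map of necklaces carries each bead into a
bead.  The inclusion $U^\circ\to U^+$ is left anodyne, since the remaining beads are
attached one after another along their initial vertices.  For $Y\in\sSet/B$ we have natural
bijections
\begin{equation}
\label{eq:lifts}
\begin{aligned}
\{\text{lifts of $U\to1\star B$ to $1\star Y$}\}&\cong\Hom_B(U^+,Y),\\
\{\text{lifts of $U\to1\star B$ to $M(Y)$}\}&\cong\Hom_B(U^\circ,Y).
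\end{aligned}
\end{equation}
The first is the universal property of the join.  For the second, note that
$M(Y)\to1\star B$ is an isomorphism over $v$ and over $B$, so that all vertices, and all
beads other than the distinguished one, lift uniquely.

\begin{lemma}
\label{lem:cone}
For every simplicial set $Y$ and every vertex $y$ of $Y$, the category
$\Nec(1\star Y;v,y)$ has weakly contractible nerve.
\end{lemma}

\begin{proof}
Suppose first that $Y=T$ is a necklace and $y=\omega$.  Applying $\St_T$ to the left
anodyne map $\{\alpha\}\to T$ gives a weak equivalence
$\fC[\Delta[1]\vee T](v,\omega)\to\fC[1\star T](v,\omega)$.  The category
$\Nec(\Delta[1]\vee T;v,\omega)$ has a terminal object, so the claim follows from
Theorem~\ref{thm:DS}.

In general, let $\mathcal{T}$ be the category of necklaces $T\to Y$ with $\omega\mapsto y$,
and maps over $Y$ which preserve $\omega$ but not necessarily $\alpha$.  It has the initial
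object $y\colon\Delta[0]\to Y$.  By \eqref{eq:lifts}, the comma category over $T$ of the
functor
\[
\Nec(1\star Y;v,y)\to\mathcal{T},\qquad U\mapsto U^+,
\]
is $\Nec(1\star T;v,\omega)$, whose nerve is weakly contractible by the first case.  By
Quillen's Theorem A \cite{Quillen}, the functor induces a weak homotopy equivalence on
nerves.
\end{proof}

\subsection{The straightening of a left fibration}

\begin{proposition}
\label{prop:fiber}
Let $X\to B$ be a left fibration and let $b$ be a vertex of $B$.  There is a chain of weak
homotopy equivalences between $(\St_BX)(b)$ and $X_b$, natural in the pair $(X\to B,b)$.
\end{proposition}

\begin{proof}
For $Y\in\sSet/B$, let $H^\circ(Y)$ and $H^+(Y)$ be the nerves of the categories of
elements of the presheaves $U\mapsto\Hom_B(U^\circ,Y)$ and $U\mapsto\Hom_B(U^+,Y)$ on
$\Nec(1\star B;v,b)$.  By \eqref{eq:lifts},
\[
H^\circ(Y)=N\Nec(M(Y);v,b),\qquad
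H^+(Y)=\bigsqcup_{y\in(Y_b)_0}N\Nec(1\star Y;v,y).
\]
Thus $H^\circ(Y)$ is naturally weakly equivalent to $(\St_BY)(b)$ by Theorem~\ref{thm:DS},
and the projection from $H^+(Y)$ to the discrete set $(Y_b)_0$ is a weak equivalence by
Lemma~\ref{lem:cone}.

We apply these functors to the simplicial object $q\mapsto X^{\Delta[q]}$, whose set of
vertices over $b$ is $(X_b)_q$.  This gives natural maps
\[
H^\circ(X)\longrightarrow dH^\circ(X^{\Delta[\bullet]})\longleftarrow
dH^+(X^{\Delta[\bullet]})\longrightarrow X_b .
\]
Each of them is a weak equivalence by the diagonal lemma.  For the first, fix $q$; the map
$X\to X^{\Delta[q]}$ is a section of a trivial fibration, and $H^\circ$ takes covariant
equivalences to weak equivalences because $\St_B$ does.  For the third, fix $q$ and use the
previous paragraph.  For the second, fix the degree $n$ in the nerve; the map becomes
\[
\bigsqcup_{U_0\to\cdots\to U_n}\map_B(U_n^+,X)\longrightarrow
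\bigsqcup_{U_0\to\cdots\to U_n}\map_B(U_n^\circ,X),
\]
which is a trivial fibration because each $U_n^\circ\to U_n^+$ is left anodyne.
\end{proof}

\subsection{Conclusion of the proof}

\straightthm*

\begin{proof}
The left fibrations over $1$ are the Kan complexes, so the covariant model structure on
$\sSet/1$ is the Kan--Quillen model structure.  By Proposition~\ref{prop:fiber}, the
derived functor of $\St_1$ is isomorphic to the identity.  This proves the theorem for
$B=1$.

In general, let $X\in\bL(B)$, let $G\in[\fC[B],\sSet]$ be fibrant, and let
$f\colon\St_BX\to G$ have adjoint $g\colon X\to\Un_BG$.  By compatibility with base change
along a vertex $b\colon1\to B$, the fiber of $\Un_BG$ over $b$ is $\Un_1(G(b))$, and the map
$g_b\colon X_b\to\Un_1(G(b))$ is adjoint to the composite
\[
\St_1(X_b)\longrightarrow(\St_BX)(b)\xrightarrow{\ f(b)\ }G(b).
\]
The first arrow is a weak equivalence, by naturality of Proposition~\ref{prop:fiber} for
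the inclusion of $X_b\to1$ in $X\to B$.  By the case $B=1$, therefore, $f(b)$ is a weak
equivalence if and only if $g_b$ is.  By Corollary~\ref{cor:fiberwise}, $f$ is a weak
equivalence if and only if $g$ is.

Taking $f$ to be a fibrant replacement shows that the derived unit is invertible at every
left fibration, and hence at every object.  Taking $g$ to be the identity of $\Un_BG$ shows
that the derived counit is invertible.
\end{proof}

\end{document}
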